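\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={3cm,3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pz}{\partial_z}
\newcommand{\pb}{\partial_{\bar z}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}{Statement}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large\textbf{Classification of short-range solitons for the Novikov--Veselov equation at nonzero energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
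\end{center}

\textbf{Abstract.} We prove that every soliton of the Novikov--Veselov equation at nonzero energy which is $O(|x|^{-1-\varepsilon})$, together with four derivatives, is given by an explicit finite determinant and has mass $-4\pi m(m+1)$ with an integer $m$. At positive energy such solitons exist exactly for the velocities outside a closed deltoid. Off three rays of velocities they are all rational and form one copy of $\C^m$ for each $m\geqslant1$. The classification fails for $\varepsilon=0$.

\section{Introduction}

The subject of this paper is the Novikov--Veselov equation
\begin{subequations}\label{NV}
\begin{align}
&\partial_t v=4\Re\big(4\pz^3v+\pz(vw)-E\pz w\big),\\
&\pb w=-3\pz v,\quad v=\bar v,\quad E\in\R,
\end{align}
\end{subequations}
for functions $v(x,t)$, $w(x,t)$ of $x\in\R^2$, $t\in\R$. Here $z=x_1+ix_2$, $\pz=\frac12(\partial_{x_1}-i\partial_{x_2})$, $\pb=\frac12(\partial_{x_1}+i\partial_{x_2})$. This two-dimensional generalization of KdV goes back to \cite{M,VN}. It is associated with the Schr\"odinger equation at fixed energy,
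\begin{equation}\label{schr}
L\psi=E\psi,\qquad L=-\Delta+v,
\end{equation}
and has KP-I and KP-II as its formal limits when $E\to+\infty$ and $E\to-\infty$.

A soliton with velocity $c=c_1+ic_2$ is a solution with $v(x,t)=V(x-ct)$. For $E\ne0$ two kinds of results on localized solitons are known; see the review in \cite{KK}. The first is the construction by Grinevich and Zakharov of rational lumps for $E>0$, which are $O(|x|^{-2})$ \cite{G1,G2}. Kazeykina and Novikov \cite{KN1} showed that a lump of this family with velocity $c$ exists if and only if $c/(6E)\notin\mathcal D$, where
\[
\mathcal D\ \text{ is the closed region bounded by the deltoid }\ \{2e^{i\varphi}+e^{-2i\varphi}:\varphi\in\R\}.
\]
Rational solutions whose eigenfunctions have multiple poles were constructed in \cite{DF}. The results of the second kind exclude strong localization. There are no exponentially localized solitons \cite{N2,KN2}, and Kazeykina \cite{K} proved that there are none with decay $O(|x|^{-3-\varepsilon})$.

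The nonexistence theorems stop short of the decay rate at which solitons occur. They do not tell whether localized solitons must be algebraic, or whether they can have velocities in the deltoid. For KP-I the question of rationality was settled by Liu, Wei and Yang \cite{LWY}. There the traveling wave equation is elliptic. For (\ref{NV}) its symbol vanishes on unbounded curves, whatever the velocity.

We answer both questions for \emph{short-range} solitons, that is, under the conditions
\begin{align}
&\bullet\ V\in C^4(\R^2),\quad |\partial_x^jV(x)|\leqslant C(1+|x|)^{-1-\varepsilon}\ \text{ for } |j|\leqslant4 \text{ and some }\varepsilon>0;\label{decay}\\
&\bullet\ w \text{ is continuous and } w(x,t)\to0 \text{ as } |x|\to\infty.\label{wdecay}
\end{align}
For $c/(6E)\notin\mathcal D$, an integer $m\geqslant1$ and $a,b\in\C^m$ we define in Section \ref{s2} an explicit $4m\times4m$ determinant $D_{m,a,b}(x)$. It is a polynomial in $x$ if $b=0$. In general it is a polynomial in $x$ and $e^{\pm2i\xi\cdot x}$ for a certain $\xi\in\R^2$. Our main result is the following.

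\begin{theorem}\label{main}
Let $E\neq0$ and $c\in\C$.
\begin{enumerate}
\item If $c/(6E)\in\mathcal D$, then every short-range soliton with velocity $c$ is zero.
\item If $c/(6E)\notin\mathcal D$, then the nonzero short-range solitons with velocity $c$ are exactly the pairs
\begin{equation}\label{formula}
v=-4\pz\pb\ln D_{m,a,b}(x-ct),\qquad w=12\pz^2\ln D_{m,a,b}(x-ct),
\end{equation}
where $m\geqslant1$, $a,b\in\C^m$, $b=0$ unless $c^3\in(-\infty,0)$, and $D_{m,a,b}$ has no zeros in $\R^2$. The soliton determines $(m,a,b)$. It satisfies $v,w=O(|x|^{-2})$, and its mass is
\begin{equation}\label{mass}
\lim_{R\to\infty}\int_{|x|<R}V(x)\,dx=-4\pi m(m+1).
\end{equation}
\item If $E>0$ and $c/(6E)\notin\mathcal D$, then $D_{m,a,0}$ has no zeros in $\R^2$ for any $m$ and $a$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $E>0$. Nonzero short-range solitons with velocity $c$ exist if and only if $c/(6E)\notin\mathcal D$. If in addition $c^3\notin(-\infty,0)$, they are all rational and are in one-to-one correspondence with $\bigsqcup_{m\geqslant1}\C^m$. Those with $m=1$ are the translates of the Grinevich--Zakharov lump.
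\end{corollary}

The exponent in (\ref{decay}) cannot be lowered.

\begin{theorem}\label{sharp}
For $E>0$ there is a nonzero smooth soliton with velocity $c=0$ such that $v$, $w$ and all their derivatives are $O(|x|^{-1})$. Thus item 1 of Theorem \ref{main} is false for $\varepsilon=0$.
\end{theorem}

One finite-dimensional question is left open. For $E<0$, and for $b\neq0$, we do not determine for which parameters $D_{m,a,b}$ is free of real zeros. The set of such parameters is open by Lemma \ref{l_asympt}, so small $b\ne0$ do occur when $E>0$ and $c^3<0$.

Under (\ref{decay}) the integrals defining the scattering data of \cite{N2,K} need not converge. Instead we construct the Faddeev eigenfunctions from a flat connection of rank six, by the method of Beals and Coifman \cite{BC} on distant lines. They are holomorphic in the spectral parameter off a finite set. The main work is to exclude essential singularities and poles on the unit circle, and then to identify the remaining poles. The converse uses the standard Baker--Akhiezer argument (cf.\ \cite{VN,G1}). The pattern of poles that we find is that of the rational solutions of KdV \cite{AM,SW}.

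Section \ref{s2} sets up the linear problem, recalls some known facts and defines $D_{m,a,b}$. In Section \ref{s3} the theorems are deduced from a series of lemmas, which are proved in Section \ref{s4}. Two computations are placed in the Appendix.

\section{The linear problem and the determinants $D_{m,a,b}$}\label{s2}

The scaling $(v,w)\mapsto\rho^2(v,w)(\rho x,\rho^3t)$ multiplies $E$ and $c$ by $\rho^2$. We therefore take $E=4s$, $s=\pm1$. From now on $v(x)$, $w(x)$ denote the profile of the soliton.

Put $\jx=(1+|x|^2)^{1/2}$ and fix
\[
0<\delta<\min(\varepsilon,1),\qquad \tfrac12<\gamma<\tfrac{1+\delta}2 .
\]
We write $L^2_\gamma$, $H^k_\gamma$ for the spaces with weight $\jx^\gamma$, and $\|f\|_\gamma=\|\jx^\gamma f\|_{L^2}$. By (\ref{wdecay}) and Liouville's theorem, $w=\frac3\pi\,\mathrm{p.v.}\,z^{-2}*v$. Splitting this integral at unit distance, we get $w\in C^3$ and $\partial^jw=O(\jx^{-1-\delta})$ for $|j|\leqslant3$.

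\subsection*{The joint linear problem}
Let
\[
q=\frac{v-E}4,\qquad h=\frac{2w+c}8,\qquad A=\pz^3+h\pz+\pb^3+\bar h\pb .
\]
For a soliton, (\ref{NV}) reads
\begin{equation}\label{stat}
\Re\big(\pz^3q+\pz(hq)\big)=0,\qquad \pb h=-3\pz q .
\end{equation}
(This system also arises in projective geometry \cite{F}.) The second equation alone implies the operator identity
\begin{equation}\label{triple}
(\pz\pb-q)A+A^T(\pz\pb-q)=2\Re\big(\pz^3q+\pz(hq)\big),
\end{equation}
where $A^T$ is the formal transpose; see the Appendix. So $A$ maps solutions of (\ref{schr}) to solutions, and we consider
\begin{equation}\label{joint}
L\psi=E\psi,\qquad A\psi=\zeta\psi,\qquad\zeta\in\C .
\end{equation}
It is shown in the Appendix that (\ref{joint}) is equivalent to a compatible first order system
\begin{equation}\label{flat}
d\Psi=(\Omega(\zeta)+Q(x))\Psi,\qquad \Psi=(\psi,\pz\psi,\pz^2\psi,\pb\psi,\pb^2\psi,\pz^3\psi+h\pz\psi)^T .
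\end{equation}
Here $\Omega$ and $Q$ are $6\times6$ matrices of one-forms, $\Omega$ is constant in $x$ and affine in $\zeta$, and $Q=O(\jx^{-1-\delta})$. By interior elliptic estimates, $|\Psi(x)|\leqslant C\sup_{|y-x|<1}|\psi(y)|$.

For $\lambda\in\C\setminus0$ define $\theta$, $k\in\C^2$ and $\kappa,\xi\in\R^2$ by
\[
\theta(x,\lambda)=\lambda z-\frac{s\bar z}\lambda=k(\lambda)\cdot x,\qquad k=\kappa+i\xi,
\]
and let
\[
\omega(\lambda)=\lambda^3+\frac c8\lambda-\frac s{\lambda^3}-\frac{s\bar c}{8\lambda},\qquad \lambda^*=-\frac s{\bar\lambda},\qquad T=\{|\lambda|=1\}.
\]
Then $k\cdot k=-E$. Both $\theta$ and $\omega$ are odd in $\lambda$ and are conjugated by $\lambda\mapsto\lambda^*$. For $\lambda\notin T$ the vectors $\kappa,\xi$ are nonzero and orthogonal, and $\kappa(\lambda')=\kappa(\lambda)$ only for $\lambda'=\lambda,\lambda^*$. If $E>0$, then $\kappa=0$ on $T$. If $E<0$, then $|\kappa|\geqslant2$ everywhere, and $|\kappa|=2$, $\xi=0$ on $T$.

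When $v=w=0$, a basis of solutions of (\ref{joint}) is formed by the functions $\partial_\lambda^je^{\theta}$, where $\lambda$ is a root of $\omega(\lambda)=\zeta$ and $j$ is less than its multiplicity. Hence $\Omega(\zeta)$ has one block for each root. The eigenvalue of this block is $k(\lambda)\cdot dx$ and its size is the multiplicity. We denote by $\Sigma$ the finite set of $\lambda$ such that $\omega(\lambda)$ is a critical value of $\omega$.

\subsection*{The Faddeev Green function}
Let $P_\lambda=e^{-\kappa\cdot x}(-\Delta-E)e^{\kappa\cdot x}$. Its symbol is $p_\lambda(\eta)=(\eta-i\kappa)^2-E$. For $\lambda\notin T$ the only real zeros of $p_\lambda$ are $\pm\xi$, and
\begin{equation}\label{symb}
|p_\lambda(\eta)|\geqslant c_\lambda\dist(\eta,\{\pm\xi\}),\qquad c_\lambda>0.
\end{equation}
Let $g_\lambda$ be the fundamental solution of $P_\lambda$ given by the Fourier multiplier $1/p_\lambda$. It is real. By the Hausdorff--Young inequality, $g_\lambda\in L^p$ for all $2<p<\infty$, and it depends continuously on $\lambda\notin T$ in these spaces. By scaling, $\|g_\lambda\|_{L^p}\to0$ as $\lambda\to0,\infty$.

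For a potential $u$ put $K_\lambda[u]f=g_\lambda*(uf)$, and let $K_\lambda=K_\lambda[v]$. Fix $r\in(1/\gamma,2)$, with conjugate exponent $r'$. The inequalities of H\"older and Young give
\begin{equation}\label{Kbound}
\|K_\lambda[u]\|_{L^\infty\to L^\infty}+\|K_\lambda[u]\|_{HS(L^2_{-\gamma})}\leqslant C\|g_\lambda\|_{L^{r'}}\sup_x\jx^{2\gamma}|u(x)|,
\end{equation}
where $HS$ is the Hilbert--Schmidt norm. On $L^\infty$ the operator is compact and its range consists of functions tending to zero. If $\psi$ solves (\ref{schr}) and $e^{-\theta}\psi\to1$ as $|x|\to\infty$, then
\begin{equation}\label{fad}
(1+K_\lambda)(e^{-\kappa\cdot x}\psi)=e^{i\xi\cdot x}.
\end{equation}
Indeed, the difference of the two sides tends to zero and has Fourier transform supported in $\{\pm\xi\}$. By (\ref{Kbound}), such a $\psi$ is unique for large and for small $|\lambda|$, and $e^{-\theta}\psi\to1$ as $\lambda\to0,\infty$.

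Let $d_u(\lambda)={\det}_2(1+K_\lambda[u])$ be the modified Fredholm determinant in $L^2_{-\gamma}$, and $d=d_v$. It is continuous off $T$ and tends to $1$ at $0$ and $\infty$. We shall use the following known facts.

\begin{statement}\label{known}
\begin{enumerate}
\item \textup{(See \cite{N1,G2}.)} For $\lambda\notin T\cup0$ the real function $G_\lambda=e^{\kappa\cdot x}g_\lambda$ satisfies
$\partial_\lambda G_\lambda(x)=-\sgn(|\lambda|-1)\,e^{\theta(x,\lambda)}/(4\pi\lambda)$.
\item \textup{(Carleman; \cite[XI.6]{DS}.)} For a Hilbert--Schmidt operator $K$, the operator $1+K$ is invertible if and only if $\det_2(1+K)\ne0$, and then $\|(1+K)^{-1}\|\leqslant e^{(1+\|K\|_{HS}^2)/2}/|\det_2(1+K)|$.
\item \textup{(Agmon \cite[Theorem 3.2]{A}.)} Let $E>0$, $\beta>\frac12$, $f\in L^2_\beta$, and let the trace of $\hat f$ on the circle $\eta^2=E$ vanish. Then $\hat f/(\eta^2-E)$ is locally integrable and is the Fourier transform of a function in $L^2_{\beta-1}$.
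\item \textup{(Kato \cite{Ka}.)} If $E>0$ and $v$ is bounded and $o(|x|^{-1})$, then (\ref{schr}) has no nonzero solutions in $L^2$.
\end{enumerate}
\end{statement}

\subsection*{The critical points of $\omega$}
With $\tau=-s\lambda^2$ and $u=c/(6E)$, the equation $\omega'(\lambda)=0$ becomes
\[
\tau^3-u\tau^2+\bar u\tau-1=0 .
\]
The roots have product $1$ and are permuted by $\tau\mapsto1/\bar\tau$. They are all unimodular if and only if $u\in\mathcal D$, since $\mathcal D$ is the set of traces of $SU(3)$ (cf.\ \cite{KN1}). Otherwise they are $\rho^{\pm2}e^{i\varphi}$ and $e^{-2i\varphi}$ with $\rho>1$. In that case $\omega$ has exactly four critical points off $T$, all simple:
\[
\Lambda=\{\pm\lambda_0,\pm\lambda_0^*\},\qquad\lambda_0=\sqrt{-s}\,\rho e^{i\varphi/2}.
\]
Substituting $u=(\rho^2+\rho^{-2})e^{i\varphi}+e^{-2i\varphi}$ we find
\[
\zeta_0:=\omega(\lambda_0)=2s\sqrt{-s}\Big((\rho+\rho^{-1})^3\cos\frac{3\varphi}2+i(\rho-\rho^{-1})^3\sin\frac{3\varphi}2\Big).
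\]
This number is real exactly when $e^{3i\varphi}=-s$. Then $u=(\rho^2+\rho^{-2}-s)e^{i\varphi}$, and these points fill the parts of the three rays $su^3<0$ outside $\mathcal D$. Hence
\begin{equation}\label{res}
\zeta_0\neq0,\qquad\text{and}\qquad \zeta_0\in\R\iff c^3\in(-\infty,0).
\end{equation}

\subsection*{The determinants}
We begin with a general scheme. Let $\Lambda\subset\C\setminus0$ be any finite set invariant under $\lambda\mapsto-\lambda$ and $\lambda\mapsto\lambda^*$, and let $m\geqslant1$. Consider functions $\psi(\lambda)$ meromorphic near $\Lambda$ with poles of order at most $m$. Let $\pi(\psi)\in\C^{m|\Lambda|}$ be a linear function of finitely many of their Laurent coefficients at $\Lambda$. We call $\psi$ \emph{admissible} if $\pi(\psi)=0$. Let $\mathcal R$ be the space with basis $(\lambda-\nu)^{-l}$, $\nu\in\Lambda$, $1\leqslant l\leqslant m$, and put
\begin{equation}\label{Ddef}
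M(x)f=\pi\big(e^{\theta(x,\cdot)}f\big),\quad f\in\mathcal R,\qquad D(x)=\det M(x).
\end{equation}
Where $D(x)\neq0$ there is a unique admissible function of the form
\begin{equation}\label{BA}
\psi=e^\theta\mu,\qquad \mu-1\in\mathcal R,\qquad \mu=1+\frac{\mu_1(x)}\lambda+\frac{\mu_2(x)}{\lambda^2}+\dots\quad(\lambda\to\infty).
\end{equation}

Now let $c/(6E)\notin\mathcal D$ and $\Lambda=\{\pm\lambda_0,\pm\lambda_0^*\}$. Fix a local parametrization $\ell_1(\sigma)$ with $\ell_1(0)=\lambda_0$ and $\omega(\ell_1(\sigma))=\zeta_0+\sigma^2$. Put $\ell_2(\sigma)=\ell_1(\bar\sigma)^*$, so that $\omega(\ell_2(\sigma))=\bar\zeta_0+\sigma^2$. To a function $\psi$ we attach two Laurent series with values in $\C^2$:
\[
F(\sigma)=\big(\psi(\ell_j(\sigma))\big)_{j=1,2},\qquad G(\sigma)=\Big(\frac{\ell_j'(\sigma)}{\ell_j(\sigma)}\,\psi(-\ell_j(\sigma))\Big)_{j=1,2}.
\]
Given $a,b\in\C^m$, let
\begin{equation}\label{B}
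B(\sigma)=\sum_{j=1}^m\begin{pmatrix}a_j&b_j\\ \bar b_j&\bar a_j\end{pmatrix}\sigma^{2j-1},
\end{equation}
and impose the following conditions on the odd and even parts in $\sigma$:
\begin{equation}\label{cond}
(\sigma^mF)_{\rm odd}-B\,(\sigma^mF)_{\rm even}\equiv0,\qquad(\sigma^mG)_{\rm odd}+B^T(\sigma^mG)_{\rm even}\equiv0\pmod{\sigma^{2m}}.
\end{equation}
Let $\pi(\psi)\in\C^{4m}$ consist of the coefficients of $\sigma,\sigma^3,\dots,\sigma^{2m-1}$ in the two left-hand sides. The corresponding determinant (\ref{Ddef}) is $D_{m,a,b}$.

Finally, let $Z(x)=\partial_\sigma\theta(x,\ell_1(\sigma))|_{\sigma=0}=\ell_1'(0)(z+s\bar z/\lambda_0^2)$. Since $|\lambda_0|\ne1$, this is a real linear isomorphism of $\R^2$ onto $\C$.

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{s3}

We first state the lemmas; their proofs are postponed to Section \ref{s4}. In Lemmas \ref{l_exist}--\ref{l_orders}, $(v,w)$ is a short-range soliton.

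\begin{lemma}\label{l_exist}
For $\lambda\notin\Sigma\cup0$, system (\ref{joint}) with $\zeta=\omega(\lambda)$ has a unique solution $\psi(x,\lambda)=e^{\theta}\mu(x,\lambda)$ with $\mu\to1$ as $|x|\to\infty$. It is holomorphic in $\lambda$, and $\psi(x,\lambda^*)=\overline{\psi(x,\lambda)}$. On each compact subset of $\C\setminus0$ there are $C,N$ such that
\begin{equation}\label{far}
|\mu(x,\lambda)-1|\leqslant M_\lambda|x|^{-\delta}\quad\text{for }|x|^\delta\geqslant M_\lambda,\qquad M_\lambda=C\dist(\lambda,\Sigma)^{-N}.
\end{equation}
\end{lemma}

\begin{lemma}\label{l_vanish}
Let $e$ be a unit vector and $\alpha\in\R$. Suppose that $\kappa(\lambda)\cdot e\neq\alpha$ for every multiple root of $\omega(\lambda)=\zeta$. If $\psi$ solves (\ref{joint}) and $e^{-\alpha t}\psi(te+ye^\perp)\to0$ as $t\to\pm\infty$, locally uniformly in $y$, then $\psi\equiv0$.
\end{lemma}

\begin{lemma}\label{l_sub}
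The function $\ln|d(\lambda)|$ is subharmonic in $\C\setminus(T\cup0)$.
\end{lemma}

\begin{lemma}\label{l_circle}
\textup{(a)} For $\lambda\notin T$ close enough to $T$ the operators $(1+K_\lambda)^{-1}$ exist and are uniformly bounded in $L^2_{-\gamma}$.

\textup{(b)} If $E<0$, $\lambda\in T$, $(P_\lambda+v)u=0$ and $u\to0$ at infinity, then $u\equiv0$.
\end{lemma}

These four lemmas lead to the main analytic result.

\begin{lemma}\label{l_rat}
The function $\mu(x,\lambda)$ is rational in $\lambda$ and $\mu(x,0)=\mu(x,\infty)=1$. Its poles are critical points of $\omega$ not lying on $T$, and their orders are bounded independently of $x$.
\end{lemma}

For $c/(6E)\notin\mathcal D$ let $F(x,\sigma)$, $G(x,\sigma)$ be the series attached to $\psi(x,\cdot)$. Let $W$ and $W'$ be the $\C[\sigma^2]$-modules generated by all $F(x,\cdot)$ and by all $G(x,\cdot)$, respectively. Let $V_n\subset\C^2$ be the space of coefficients of $\sigma^n$ of those elements of $W$ which are $O(\sigma^n)$. Define $V_n'$ from $W'$ in the same way.

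\begin{lemma}\label{l_orders}
\textup{(a)} $\Res_{\sigma=0}F^TG\,d\sigma=0$ for all $F\in W$, $G\in W'$.

\textup{(b)} There are an even integer $\alpha$ and an odd integer $\beta$ such that $\alpha+\beta\leqslant1$ and $V_\alpha=V_\beta=\C^2$. The same holds for $V'_n$, with some $\alpha',\beta'$.
\end{lemma}

The last two lemmas concern the scheme (\ref{Ddef}), (\ref{BA}).

\begin{lemma}\label{l_BA}
Suppose that
\begin{enumerate}
\item[\textup{(i)}] if $\psi$ is admissible, then so are $\omega\psi$ and $\overline{\psi(\lambda^*)}$;
\item[\textup{(ii)}] $\sum_{\nu\in\Lambda}\Res_\nu\psi(\lambda)\tilde\psi(-\lambda)\,d\lambda/\lambda=0$ for all admissible $\psi,\tilde\psi$;
\item[\textup{(iii)}] $D(x)\neq0$ for large $|x|$, and $\mu-1\to0$ in $\mathcal R$ as $|x|\to\infty$.
\end{enumerate}
Then on the set $\{D\neq0\}$ we have $\mu_1=-\pz\ln D$. Moreover $v=4\pb\mu_1$ is real, $v$ and $w=-12\pz\mu_1$ satisfy (\ref{stat}), and the function (\ref{BA}) solves (\ref{joint}) with $\zeta=\omega(\lambda)$.
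\end{lemma}

\begin{lemma}\label{l_asympt}
Let $b=0$ or $\zeta_0\in\R$. Then conditions (\ref{cond}) satisfy \textup{(i)--(iii)}, and $D_{m,a,b}=D^0+D^1$. Here $D^0$ is a polynomial of degree $2m(m+1)$ with leading form $C_m|Z|^{2m(m+1)}$, where $C_m\ne0$ does not depend on $a,b$. The function $D^1$ and all its derivatives are $O(|x|^{2m(m+1)-2})$. The coefficients of $D^0$ and these bounds are locally uniform in $a,b$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(v,w)$ be a short-range soliton. If $\mu$ has no poles, then $\psi=e^\theta$, so $v=0$ and $w=0$. By Lemma \ref{l_rat} this is the case when $c/(6E)\in\mathcal D$. Item 1 follows.

\emph{The orders of the poles.} Let $c/(6E)\notin\mathcal D$ and $v\not\equiv0$. Clearly $V_n\subset V_{n+2}$. By Lemma \ref{l_orders}(a), $V_n$ is orthogonal to $V'_{-1-n}$. Hence $V_{-1-\beta'}=V_{-1-\alpha'}=0$, which gives $\alpha\geqslant1-\beta'$ and $\beta\geqslant1-\alpha'$. Since $\alpha+\beta\leqslant1$ and $\alpha'+\beta'\leqslant1$, all four inequalities are equalities. So $\{\alpha,\beta\}=\{\alpha',\beta'\}=\{-m,m+1\}$ for some $m\geqslant0$, and
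\begin{equation}\label{Vn}
V_n=V_n'=\begin{cases}\C^2,& n=-m,-m+2,\dots,m-2\ \text{ or }\ n\geqslant m,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
In particular $m$ is the order of the poles, so $m\geqslant1$.

\emph{The conditions at the poles.} By (\ref{Vn}), the map $F\mapsto(\sigma^mF)_{\rm even}\bmod\sigma^{2m}$ sends $W$ onto $(\C[\sigma^2]/\sigma^{2m})^2$. On its kernel $(\sigma^mF)_{\rm odd}\equiv0\pmod{\sigma^{2m}}$, for otherwise one of $V_{-m+1},V_{-m+3},\dots,V_{m-1}$ would be nonzero. So the odd part is a $\C[\sigma^2]$-linear function of the even part. This means that the first relation in (\ref{cond}) holds on $W$ with a unique odd matrix polynomial $B$ of degree less than $2m$.

The module $W$ is invariant under interchanging the two components and conjugating the coefficients. Hence $B$ has the form (\ref{B}). By Lemma \ref{l_orders}(a), the coefficient of $\sigma^{2m-1}$ in
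\begin{equation}\label{pair}
(\sigma^mF)_{\rm even}^T\big((\sigma^mG)_{\rm odd}+B^T(\sigma^mG)_{\rm even}\big)
\end{equation}
vanishes. The first factor is arbitrary, so the second relation in (\ref{cond}) follows.

Apply $A$ in the variable $x$ to the first relation for $F(x,\cdot)$. We see that $\diag(\zeta_0,\bar\zeta_0)F(x,\cdot)$ satisfies it too. Therefore $B$ commutes with $\diag(\zeta_0,\bar\zeta_0)$. By (\ref{res}), $b=0$ unless $c^3<0$.

\emph{The formula.} Let $D=D_{m,a,b}$. On the dense set $\{D\ne0\}$ our $\psi$ is the function (\ref{BA}). Equations (\ref{joint}) determine $v$ and $w$ from $\psi$ (let $\lambda\to\infty$). So Lemmas \ref{l_BA} and \ref{l_asympt} give (\ref{formula}) on this set. By continuity $\pz D=-\mu_1D$ on all of $\R^2$, with $\mu_1\in C^1(\R^2)$. Thus $D$ is locally the product of a nonvanishing function and an antiholomorphic one. Its zeros are isolated and have negative index. By Lemma \ref{l_asympt} the winding number of $D$ along large circles is zero. Hence $D$ has no zeros.

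\emph{The converse.} Let $(m,a,b)$ be as in item 2. By Lemmas \ref{l_BA} and \ref{l_asympt}, (\ref{formula}) is a smooth soliton. The function $\ln(D/D^0)$ and all its derivatives are $O(|x|^{-2})$. Hence so are $v$, $w$ and their derivatives. The radial derivative of $\ln D$ is $2m(m+1)/|x|+O(|x|^{-2})$, and the divergence theorem gives (\ref{mass}).

The mass determines $m$. By Lemma \ref{l_exist} the soliton determines the function (\ref{BA}), and hence $W$ and $B$. This proves item 2.

\emph{Regularity.} Let $s=1$, $b=0$, and suppose that $e^{\theta(x,\cdot)}f$ is admissible for some $x$ and some nonzero $f\in\mathcal R$. By (ii) and the residue theorem, $f(0)=0$. So $\overline{f(\lambda^*)}\in\mathcal R$ has the same property. Passing to a linear combination, we may assume that $f(\lambda^*)=\overline{f(\lambda)}$. On $T$ we have $\lambda^*=-\lambda$, so $f(\lambda)f(-\lambda)=|f(\lambda)|^2$ there. Since $B$ is diagonal, each residue of $f(\lambda)f(-\lambda)d\lambda/\lambda$ vanishes separately. Thus $\int_T|f|^2=0$, a contradiction. This proves item 3.
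\end{proof}

In Corollary \ref{cor} only the last sentence needs comment. For $m=1$, $b=0$, a translation by $x_0$ changes $a_1$ by $Z(x_0)$. So these solitons form one orbit of the translation group. The Grinevich--Zakharov lump is $-\Delta$ of the logarithm of a polynomial with leading form $\mathrm{const}\,|Z|^4$ (see \cite{KN1}). It has mass $-8\pi$ and therefore lies in this orbit.

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $s=1$, $c=0$, $m=1$ and $\Lambda=\{\pm\nu_1,\pm\nu_2,\pm\nu_3\}$, where $\nu_j=ie^{2\pi ij/3}$. Define vectors in $\C^3$ by
\[
\big(\psi(\nu_je^{i\sigma})\big)_j=\frac{F_{-1}}\sigma+F_0+\dots,\qquad\big(\psi(-\nu_je^{i\sigma})\big)_j=\frac{G_{-1}}\sigma+G_0+\dots
\]
Let $H=\{u_1+u_2+u_3=0\}$. Let $\Pi$ be the orthogonal projection onto $H$, and $J$ the real rotation of $H$ by $\pi/2$. For $\beta>0$ impose the six conditions
\begin{equation}\label{six}
F_{-1},G_{-1}\in H,\qquad\Pi F_0=\beta J\Pi F_{-1},\qquad\Pi G_0=\beta J\Pi G_{-1}.
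\end{equation}
Property (i) holds because $\omega(\pm\nu_je^{i\sigma})=\mp2i\cos3\sigma$, and $\psi\mapsto\overline{\psi(\lambda^*)}$ interchanges $F_n$ and $\bar G_n$. Property (ii) holds because $J^T=-J$.

Let $\psi=e^\theta(f_0+f)$ with $f_0\in\C$, $f\in\mathcal R$. Since $|e^\theta|=1$ on $T$, we have, uniformly in $x$,
\[
|F_0-iYF_{-1}|+|G_0+iYG_{-1}|\leqslant C(|F_{-1}|+|G_{-1}|+|f_0|),\qquad Y=\diag\big(2\Re(\nu_jz)\big).
\]
The operator $S=\Pi Y|_H$ is real symmetric, with $\Tr S=0$ and $\Tr S^2=2|x|^2$. Hence $S^2=|x|^2$ and $SJ+JS=0$, so
\[
|(\pm iS-\beta J)u|^2=(|x|^2+\beta^2)|u|^2,\qquad u\in H.
\]
Fix $\beta$ large. Then (\ref{six}) is a linear system for $(F_{-1},G_{-1})\in H^2$ which is invertible for every $x$, with inverse $O(\jx^{-1})$. Its right-hand side, and all $x$-derivatives of its matrix and right-hand side, are bounded. So $D$ has no zeros, and $\mu-1$ is $O(\jx^{-1})$ in $\mathcal R$ with all derivatives.

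Lemma \ref{l_BA} now gives a soliton with the stated decay. If it were zero, Lemma \ref{l_exist} would give $\psi=e^\theta$. Then (\ref{six}) would force the three functions $e^{\theta(x,\nu_j)}$ to coincide, which they do not.
\end{proof}

\section{Proofs of Lemmas \ref{l_exist}--\ref{l_asympt}}\label{s4}

\begin{proof}[Proof of Lemma \ref{l_exist}]
Let $\lambda_1=\lambda,\lambda_2,\dots,\lambda_6$ be the distinct roots of $\omega=\omega(\lambda)$. Let $\Phi$ be the coordinate vector of $e^{-\theta(x,\lambda)}\Psi$ in the eigenbasis of $\Omega$ given by the solutions $e^{\theta(x,\lambda_j)}$. Then
\[
d\Phi=\big(\diag\big((k(\lambda_j)-k(\lambda))\cdot dx\big)+\tilde Q\big)\Phi,\qquad|\tilde Q|\leqslant M\jx^{-1-\delta}.
\]
The change of basis is of Vandermonde type, so $M\leqslant C\dist(\lambda,\Sigma)^{-N}$. By elliptic estimates, $\mu\to1$ is equivalent to $\Phi\to\mathbf e:=(1,0,\dots,0)^T$.

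Write $x=te+ye^\perp$ and $d_j=(k(\lambda_j)-k(\lambda))\cdot e$. Let $\tilde Q_e$ be the $dt$-component of $\tilde Q$. On a line $y=\mathrm{const}$, the bounded solutions with limit $\mathbf e$ at $t=-\infty$ are the bounded solutions of
\begin{equation}\label{BC}
\Phi_j(t)=\delta_{j1}+\int_{t_j}^te^{d_j(t-t')}(\tilde Q_e\Phi)_j(t')\,dt',\qquad t_j=\begin{cases}-\infty,&\Re d_j\leqslant0,\\+\infty,&\Re d_j>0.\end{cases}
\end{equation}
We have $\int|\tilde Q|\,dt\leqslant CM|y|^{-\delta}$. Call a line \emph{distant} if this bound is at most $\frac12$. On a distant line (\ref{BC}) has a unique bounded solution, and
\begin{equation}\label{line}
|\Phi-\mathbf e|\leqslant CM|y|^{-\delta}.
\end{equation}
This proves uniqueness, and uniqueness gives the symmetry under $\lambda\mapsto\lambda^*$. Using two orthogonal directions $e$ we also get (\ref{far}) for any solution with $\Phi\to\mathbf e$.

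For existence, choose $e$ so that $\Re d_j=0$ only if $\kappa(\lambda_j)=\kappa(\lambda)$. Solve (\ref{BC}) on one distant line $y=y_0$ and extend the solution to the plane by (\ref{flat}). Since $\tilde Q\to0$,
\begin{equation}\label{transv}
\Phi_j(t,y)=e^{(y-y_0)(k(\lambda_j)-k(\lambda))\cdot e^\perp}\Phi_j(t,y_0)+o(1),\qquad t\to\pm\infty,
\end{equation}
locally uniformly in $y$. So on every line $\Phi$ is bounded and tends to $\mathbf e$ at $-\infty$. Consequently (\ref{line}) holds on all distant lines.

Let $t\to+\infty$. The components with $\Re d_j\ne0$ tend to zero by (\ref{BC}). For the other components the factor in (\ref{transv}) is unimodular, and for $j=1$ it equals $1$. Hence $\limsup_{t\to+\infty}|\Phi(t,y)-\mathbf e|$ does not depend on $y$. By (\ref{line}) it is zero. Thus $\Phi\to\mathbf e$ as $|x|\to\infty$.

It follows that when $\Re d_j=0$, equation (\ref{BC}) holds with either choice of $t_j$. Let $\lambda$ vary in a small disc and fix a line which is distant for all these $\lambda$. Each choice of $(t_j)$ is valid on a closed set of $\lambda$. The Neumann series of (\ref{BC}) is continuous on that set and holomorphic in its interior. So $\Phi$ is continuous in $\lambda$, and holomorphic off finitely many analytic arcs $\Re d_j=0$. By Morera's theorem it is holomorphic.
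\end{proof}

\begin{proof}[Proof of Lemma \ref{l_vanish}]
On a line, $\Phi=e^{-\alpha t}\Psi$ solves $\Phi'=(\Omega_e-\alpha+Q_e)\Phi$ and tends to zero at both ends. The blocks of $\Omega_e-\alpha$ with purely imaginary eigenvalue have size one. So the exponential of each block is bounded for $t\geqslant0$ or for $t\leqslant0$. Integrating each block from the appropriate end, we get
$\sup|\Phi|\leqslant C\int|Q|\,dt\cdot\sup|\Phi|$.
Hence $\Psi=0$ on the lines with large $|y|$, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_sub}]
First let $u$ be real, bounded and compactly supported, and let $d_u(\lambda)\neq0$. Write $G$ for convolution with $G_\lambda$, acting in $L^2$ of a disc containing the support of $u$. Then $d_u=\det_2(1+Gu)$. Put
\[
\psi_u=(1+Gu)^{-1}e^\theta,\qquad \mathcal T_u=u(1+Gu)^{-1},\qquad r_u=\frac{\sgn(|\lambda|-1)}{4\pi\bar\lambda}\int e^{-\bar\theta}u\psi_u\,dx .
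\]
By Statement \ref{known}(1), $\partial_\lambda G$ has rank one and is holomorphic in $\lambda$. Also $\partial_\lambda\ln|d_u|=\Tr((\mathcal T_u-u)\partial_\lambda G)$ and $\partial_{\bar\lambda}\mathcal T_u=-\mathcal T_u(\partial_{\bar\lambda}G)\mathcal T_u$. Since $G$ and $u$ are real, we obtain the well-known identities
\begin{equation}\label{dbar}
\partial_{\bar\lambda}\psi_u=r_u\bar\psi_u,\qquad\partial_\lambda\partial_{\bar\lambda}\ln|d_u|=-|r_u|^2 .
\end{equation}
Further, $\mathcal T_u-\mathcal T_{u'}=(1+u'G)^{-1}(u-u')(1+Gu)^{-1}$ and $G_\lambda(-x)=G_{-\lambda}(x)$. Hence
\begin{equation}\label{diff}
r_u-r_{u'}=\frac{\sgn(|\lambda|-1)}{4\pi\bar\lambda}\int\overline{\psi_{u'}(x,-\lambda)}\,(u-u')\,\psi_u(x,\lambda)\,dx .
\end{equation}

Next, if $d(\lambda)\neq0$, then $1+K_\lambda$ is invertible in $L^\infty$ as well. Indeed, let $f=-K_\lambda f$ with $f\in L^p$, $4<p\leqslant\infty$. As $v\in L^r$ with $r<2$, Young's inequality increases $1/p$ by a fixed positive amount. After finitely many steps $f\in L^4\subset L^2_{-\gamma}$, so $f=0$.

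Let $\mathcal B$ be a closed disc disjoint from $T\cup\Sigma\cup0$ on which $d\ne0$, and let $\mathcal B'$ be a smaller concentric disc. Put $v_n=v\mathbf 1_{|x|<n}$. By (\ref{Kbound}) and (\ref{fad}), $d_{v_n}\to d$ and $e^{-\theta}\psi_{v_n}\to\mu$ uniformly for $\lambda\in\mathcal B$, $x\in\R^2$. For $n>N$ write
\[
r_{v_n}=r_{v_n-v_N}+(r_{v_n}-r_{v_n-v_N}).
\]
Testing (\ref{dbar}) against a cutoff function gives
\[
\|r_{v_n-v_N}\|^2_{L^2(\mathcal B')}\leqslant C\sup_{\mathcal B}\big|\ln|d_{v_n-v_N}|\big| .
\]
By (\ref{Kbound}) this tends to zero as $N\to\infty$, uniformly in $n$. For fixed large $N$ the second term converges uniformly as $n\to\infty$, because by (\ref{diff}) it is an integral over $|x|<N$. So $r_{v_n}$ converges in $L^2(\mathcal B')$ to some $r_\infty$.

Passing to the limit in (\ref{dbar}) we get $\partial_{\bar\lambda}\psi=r_\infty\bar\psi$. But $\psi$ is holomorphic, and nonzero for large $|x|$. Hence $r_\infty=0$, and by (\ref{dbar}) again $\ln|d|$ is harmonic in $\mathcal B'$.

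Thus $\ln|d|$ is harmonic wherever $d\neq0$, the points of $\Sigma$ being removable. Since $d$ is continuous and tends to $1$ at $0$ and $\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_circle}]
\emph{A uniform bound.} For every $\gamma'>\frac12$ and all $\lambda\notin T$ near $T$,
\begin{equation}\label{LAP}
\|g_\lambda*f\|_{H^2_{-\gamma'}}\leqslant C\|f\|_{\gamma'}.
\end{equation}
We use the device of \cite[Appendix A]{A}. Write $p=p_\lambda$ and $p_j=\partial p/\partial\eta_j$. As a function of $\eta_j$, the ratio $p_j/p$ is a sum of two fractions $(\eta_j-\mathrm{root})^{-1}$. The roots are nonreal for almost every value of the other variable. So this multiplier acts as a convolution in $x_j$ with a kernel bounded by $2$. It is therefore uniformly bounded from $L^1_{x_j}L^2$ to $L^\infty_{x_j}L^2$, and hence from $L^2_{\gamma'}$ to $L^2_{-\gamma'}$.

Let $\chi\in C_c^\infty$ equal $1$ on a large disc. Since $p_1^2+p_2^2=4(p+E)$,
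\[
\frac1p=\frac{1-\chi}p+\frac\chi E\Big(\frac14\sum_jp_j\,\frac{p_j}p-1\Big).
\]
The first term is a symbol of order $-2$, uniformly in $\lambda$. This gives (\ref{LAP}).

Suppose that (a) fails. As $K_\lambda$ is compact, there are $\lambda_n\to\lambda\in T$ and $u_n$ with $\|u_n\|_{-\gamma}=1$ and $(1+K_{\lambda_n})u_n\to0$. Use (\ref{LAP}) with $\gamma'<\gamma$ and pass to a subsequence. Then $u_n$ converges in $L^2_{-\gamma}$, and the operators $g_{\lambda_n}*$ converge weakly to an operator $\mathcal G$. This operator satisfies (\ref{LAP}), commutes with derivatives, and $P_\lambda\mathcal G=1$. The space
\[
\mathcal N=\{u\in L^2_{-\gamma}:u=-\mathcal G(vu)\}
\]
is finite-dimensional and nonzero. We show that this is impossible.

\emph{The case $E>0$.} Here $P_\lambda=-\Delta-E$, and $\mathcal N\subset H^6_{-\gamma}$ consists of solutions of (\ref{schr}). Write $A=A_0+A_1$ with $A_1=\frac14(w\pz+\bar w\pb)$, so that $A_0$ has constant coefficients. For $u\in\mathcal N$ we have $A_0u=-\mathcal GA_0(vu)$. Also $A_1u\in H^2_\gamma$, so $A_1u=\mathcal GP_\lambda A_1u$. Thus $Au=\mathcal Gf$ with $f\in L^2_\gamma$, and $f=P_\lambda Au=-vAu$ by (\ref{triple}). So $A$ preserves $\mathcal N$, and there is a nonzero $u\in\mathcal N$ with $Au=\zeta u$.

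Both $f_1=(A_0-\zeta)u=-A_1u$ and $f_2=P_\lambda u=-vu$ lie in $L^2_\gamma$. If $a_0(\eta)$ is the symbol of $A_0$, then
\[
(a_0-\zeta)\hat f_2=(\eta^2-E)\hat f_1 .
\]
On the circle $\eta^2=E$ we have $a_0(\xi(\lambda'))=\omega(\lambda')$, $\lambda'\in T$, so $a_0-\zeta$ has finitely many zeros there. Hence the trace of $\hat f_2$ vanishes. Let $u'\in L^2_{\gamma-1}$ be the function given by Statement \ref{known}(3) for $f=f_2$.

The distribution $\hat u-\hat u'$ is supported on the circle. Away from the zeros of $a_0-\zeta$ it is a locally integrable function, because $\hat u=\hat f_1/(a_0-\zeta)$ there. So its support is finite. As $u-u'\in L^2_{-\gamma}$ with $\gamma<1$, we get $u=u'$. Now Statement \ref{known}(3) shows that $u\in L^2_\beta$ implies $u\in L^2_{\beta+\delta}$ for all $\beta\geqslant\gamma-1$. So $u\in L^2$, contrary to Statement \ref{known}(4).

\emph{The case $E<0$.} First, $E$ is not an eigenvalue of $L$ in $L^2$. Otherwise the eigenspace would be finite-dimensional, contained in $H^6$, and invariant under $A$. It would contain a nonzero solution of (\ref{joint}) tending to zero. This contradicts Lemma \ref{l_vanish} with $\alpha=0$ and a generic $e$, since $\kappa$ never vanishes.

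Choose coordinates in which $\kappa(\lambda)=(2,0)$. Let $g=\frac1{2\pi}e^{-2x_1}\mathrm K_0(2|x|)$, where $\mathrm K_0$ is the Macdonald function. This is a positive fundamental solution of $P_\lambda$, with
\begin{equation}\label{heat}
g=O(|x|^{-1/2}),\qquad\int g\,dx_2=\tfrac14e^{-2x_1-2|x_1|}.
\end{equation}
The symbol $p_\lambda$ vanishes only at $\eta=0$. So for $f\in C_c^\infty$ the difference $\mathcal Gf-g*f$ is a polynomial in $L^2_{-\gamma}$, that is, zero. Hence every $u\in\mathcal N$ satisfies
\begin{equation}\label{hom}
u=-g*(vu).
\end{equation}
A function $u$ as in (b) satisfies (\ref{hom}) too. Indeed, by (\ref{heat}) the function $u+g*(vu)$ is a bounded polynomial which tends to zero as $x_1\to+\infty$.

It remains to show that (\ref{hom}) has no nonzero solution in $L^2_{-\gamma}$ or in $L^\infty$. Let $v'=v\mathbf 1_{|x|<N}$ and $Sf=g*((v-v')f)$. For large $N$, $S$ is a contraction in $L^2_{-\gamma}$ by (\ref{LAP}), and in $L^\infty$ by (\ref{heat}). It is also a contraction in $e^{-2x_1}L^2$, since $(-\Delta+4)^{-1}$ is bounded in $L^2$. Thus
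\[
u=-\sum_{n\geqslant0}(-S)^n\big(g*(v'u)\big),
\]
and the series converges in $e^{-2x_1}L^2$ as well. So $e^{2x_1}u$ is an $L^2$ solution of (\ref{schr}), and $u=0$. This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_rat}]
By the remark after (\ref{fad}), $\mu\to1$ as $\lambda\to0,\infty$. It remains to examine a point $\nu\in\Sigma$. Put $\epsilon=|\lambda-\nu|$.

\emph{Step 1: $\nu$ is at most a pole.} By (\ref{far}), $|\mu|\leqslant2$ for $|x|\geqslant R:=M_\lambda^{1/\delta}$. Let $\chi$ be a cutoff equal to $1$ for $|x|\leqslant R+1$ and to $0$ for $|x|\geqslant R+2$. For $\lambda\notin T$ and $\phi=e^{-\kappa\cdot x}\psi$ we have
\[
(1+K_\lambda)(\chi\phi)=g_\lambda*[P_\lambda,\chi]\phi,\qquad\|[P_\lambda,\chi]\phi\|_\gamma\leqslant CR^2 .
\]
With interior estimates this gives
\begin{equation}\label{poly}
|\mu(x,\lambda)|\leqslant C_x\,\epsilon^{-N'}\|(1+K_\lambda)^{-1}\|_{L^2_{-\gamma}},
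\end{equation}
where $N'$ does not depend on $x$. If $\nu\in T$, we conclude by Lemma \ref{l_circle}(a).

If $\nu\notin T$, Statement \ref{known}(2) gives
\[
\ln^+|\mu|\leqslant C_x+N'\ln(1/\epsilon)-\ln|d| .
\]
By Lemma \ref{l_sub}, the mean of $\ln|d|$ over $|\lambda-\nu|=\epsilon$ is a finite convex function of $\ln\epsilon$. So it is at least $-C\ln(1/\epsilon)$ for small $\epsilon$. Hence the circular means of $\ln^+|\mu|$ are at most $C_x+C\ln(1/\epsilon)$. The mean value inequality on discs of radius $\epsilon/2$ turns this into a pointwise bound of the same form. So $\nu$ is at most a pole, of order bounded independently of $x$.

Suppose that the maximal order $n$ is positive, and let $u(x)\not\equiv0$ be the coefficient of $(\lambda-\nu)^{-n}$ in $\mu$. Then $e^{\theta(x,\nu)}u$ solves (\ref{joint}) with $\zeta=\omega(\nu)$. By Cauchy's formula and (\ref{far}), $u\to0$ at infinity.

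\emph{Step 2: noncritical points off $T$.} Let $\nu\notin T$ and $\omega'(\nu)\ne0$. Then $\omega'(\nu^*)\neq0$ too, so no critical point has the same $\kappa$ as $\nu$. Lemma \ref{l_vanish} with a generic $e$ and $\alpha=\kappa(\nu)\cdot e$ gives $u=0$, a contradiction.

\emph{Step 3: points of $T$.} For $E<0$, Lemma \ref{l_circle}(b) gives $u=0$. Let $E>0$. Letting $\lambda$ tend to $T$ in Lemma \ref{l_circle}(a) and (\ref{LAP}), we get
\begin{equation}\label{apriori}
\|\phi\|_{-\gamma}\leqslant C\|(L-E)\phi\|_\gamma
\end{equation}
for compactly supported $\phi\in H^2$. Using cutoffs $\chi(x/R)$, we extend this to all $\phi\in H^1_{\gamma-1}$ with $(L-E)\phi\in L^2_\gamma$. For $f\in C_c^\infty(T\setminus\Sigma)$ put
\[
\phi_0=\int_Tfe^\theta\,|d\lambda|,\qquad\phi=\int_Tfe^\theta(\mu-1)\,|d\lambda| .
\]
Then $(L-E)\phi=-v\phi_0$, and $\|\phi_0\|_{-\gamma}\leqslant C\|f\|_{L^2(T)}$ by the trace theorem.

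By (\ref{far}) and Cauchy's estimate, $\mu-1$ and $\partial_\lambda\mu$ are $O(|x|^{-\delta})$ on the support of $f$. Van der Corput's lemma gives $\phi_0=O(|x|^{-1/2})$ and $\phi=O(|x|^{-1/2-\delta})$. By interior estimates $\nabla\phi=O(|x|^{-1/2-\delta})$. So $\phi\in H^1_{\gamma-1}$, and (\ref{apriori}) yields $\|\phi+\phi_0\|_{-\gamma}\leqslant C\|f\|_{L^2(T)}$. Since $\phi+\phi_0$ solves (\ref{schr}),
\[
\Big|\int_Tf(\lambda)\psi(x,\lambda)\,|d\lambda|\Big|\leqslant C_x\|f\|_{L^2(T)} .
\]
Thus $\psi(x,\cdot)\in L^2(T)$, which excludes poles on $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_orders}]
(a) Let $|\zeta|$ be large, so that each root $\lambda_j$ of $\omega=\zeta$ is large or small. Let $\boldsymbol\Psi(x)$ be the fundamental matrix of (\ref{flat}) whose columns correspond to $\psi(x,\lambda_j)$. Let $\phi_j(x)$ be the entries of the last column of $\boldsymbol\Psi(x)^{-1}$. They solve (\ref{schr}); see the Appendix.

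By the residue theorem, $\sum_j\lambda_j^{n-1}/\omega'(\lambda_j)$ equals $0$ for $|n|\leqslant2$ and $1$ for $n=3$. Hence $e^{\theta(x,\lambda_j)}\phi_j\to1/(\lambda_j\omega'(\lambda_j))$ as $|x|\to\infty$. By the uniqueness noted after (\ref{fad}), $\phi_j=\psi(\cdot,-\lambda_j)/(\lambda_j\omega'(\lambda_j))$. Therefore
\[
\sum_{\omega(\lambda)=\zeta}\frac{\psi(x,\lambda)\psi(y,-\lambda)}{\lambda\omega'(\lambda)}=\big(\boldsymbol\Psi(x)\boldsymbol\Psi(y)^{-1}\big)_{16}.
\]
The right-hand side is an entry of the transport matrix of (\ref{flat}) from $y$ to $x$, which is entire in $\zeta$. So the left-hand side is entire. Put
\[
R^n_\nu(x,y)=\Res_{\lambda=\nu}(\omega(\lambda)-\omega(\nu))^n\psi(x,\lambda)\psi(y,-\lambda)\frac{d\lambda}\lambda,\qquad n\geqslant0.
\]
Integrating in $\zeta$ over small circles, we find that the sum of $R^n_\nu$ over each fiber of $\omega|_\Lambda$ is zero.

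We have to prove that $R^n_{\lambda_0}+R^n_{\lambda_0^*}=0$. The values of $\omega$ on $\Lambda$ are $\pm\zeta_0,\pm\bar\zeta_0$, and $\zeta_0\ne0$. So the claim is immediate unless $\zeta_0$ is purely imaginary. In that case $R^n_{\lambda_0}=-R^n_{-\lambda_0^*}$. Comparing the growth of the two sides gives
\[
|R^n_{\lambda_0}|\leqslant C_y\jx^Ne^{-|\kappa\cdot x|},\qquad\kappa=\kappa(\lambda_0).
\]
Moreover $(A-\zeta_0)R^n_{\lambda_0}=R^{n+1}_{\lambda_0}$ in the variable $x$, and $R^n_{\lambda_0}=0$ for large $n$. Apply Lemma \ref{l_vanish} with $e=\kappa/|\kappa|$ and a generic small $\alpha$. By descending induction all $R^n_{\lambda_0}$ vanish. The same holds for $\lambda_0^*$.

\medskip
(b) We treat $W$. The proof for $W'$ is the same, with $\lambda_0$ replaced by $-\lambda_0$ and $\mu$ multiplied by the nonvanishing factor $\ell_1'/\ell_1$. Let $k(\lambda_0)=k=\kappa+i\xi$ and expand
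\[
\mu(x,\ell_1(\sigma))=\sum_{l\geqslant-m_0}\mu^{(l)}(x)\sigma^l,\qquad e^{-\kappa\cdot x}\psi(x,\ell_1(\sigma))=\sum_{n\geqslant-m_0}u_n(x)\sigma^n .
\]
Then $\mu^{(l)}\to\delta_{l0}$ at infinity, $(P_{\lambda_0}+v)u_n=0$, and $e^{-\kappa\cdot x}F=\sum(u_n,\bar u_n)^T\sigma^n$. We study these functions at large scales.

\emph{Choice of scales.} Let $\mathcal A=\{1<|X|<2\}$ and
\[
N(R)=\sum_{l\leqslant0}R^{-l}\|\mu^{(l)}(R\,\cdot)\|_{L^2(\mathcal A)} .
\]
For large $R$ we have $1\leqslant N(R)\leqslant CR^{m_0}$. Hence there is a sequence $R\to\infty$ along which $N(R/2)+N(2R)\leqslant C_0N(R)$, with $C_0=2^{m_0}+2$. Indeed, otherwise $N(2^j)$ would eventually decrease at every step, or increase at every step, by a factor at least $C_0-1$. Along this sequence put
\[
M_{l,R}(X)=\frac{\mu^{(l)}(RX)}{R^lN(R)},\qquad U_{n,R}(X)=\frac{u_n(RX)}{R^nN(R)} .
\]
With $\sigma=\tau/R$ we have, coefficient by coefficient,
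\begin{equation}\label{UM}
\sum_nU_{n,R}\tau^n=e^{iR\xi\cdot X}e^{\tau Z(X)+O(\tau^2/R)}\sum_lM_{l,R}\tau^l .
\end{equation}
All $M_{l,R}$, and hence all $U_{n,R}$, are bounded in $L^2(\frac12<|X|<4)$. Moreover
\begin{equation}\label{norm}
M_{l,R}\to0\ \text{ for } l>0,\qquad\sum_{l\leqslant0}\|M_{l,R}\|_{L^2(\mathcal A)}=1 .
\end{equation}

\emph{The limit.} Let $\chi$ be a cutoff supported in the larger annulus and equal to $1$ on $\mathcal A$. There $v(RX)=O(R^{-1-\delta})$. By Caccioppoli's inequality, $R^{-1}\nabla U_{n,R}$ is bounded in $L^2$ on the support of $\chi$. So
\[
p_{\lambda_0}(-i\nabla/R)(\chi U_{n,R})=O(1/R)\quad\text{in } L^2.
\]
Split the Fourier transform of $\chi U_{n,R}$ along the line orthogonal to $\xi$, and use (\ref{symb}). The two parts are $e^{\pm iR\xi\cdot X}$ times functions bounded in $H^1$. Along a subsequence, for all $n$,
\begin{equation}\label{split}
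U_{n,R}=e^{iR\xi\cdot X}U_n^++e^{-iR\xi\cdot X}U_n^-+o(1)\quad\text{in }L^2(\mathcal A).
\end{equation}
Test the equation for $U_{n,R}$ against $Re^{\mp iR\xi\cdot X}f(X)$, $f\in C_c^\infty(\mathcal A)$. Since $Rv(RX)\to0$, we get
\[
k\cdot\nabla U_n^+=0,\qquad\bar k\cdot\nabla U_n^-=0 .
\]
These equations are elliptic, so $U_n^\pm$ are smooth.

Define $M^\pm(X,\tau)$ by $\sum U_n^\pm\tau^n=e^{\tau Z}M^\pm$. The two terms in (\ref{split}) are asymptotically orthogonal. So by (\ref{UM}) and (\ref{norm}), $M^\pm$ are polynomials in $1/\tau$, not both zero. Next,
\[
(\tau\,\bar k\cdot\nabla Z+\bar k\cdot\nabla)M^-=0.
\]
Differentiating $k\cdot k=-E$ gives $k\cdot\nabla Z=0$. As $k,\bar k$ form a basis of $\C^2$, it follows that $\bar k\cdot\nabla Z\neq0$. Looking at the highest power of $\tau$ we conclude that $M^-=0$. So $M^+\neq0$.

\emph{The orders.} Fix $X\in\mathcal A$ with $M(\tau):=M^+(X,\tau)\not\equiv0$. Up to sign, the Wronskian of $e^{\tau Z}M(\tau)$ and $e^{-\tau Z}M(-\tau)$ equals
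\[
2ZM(\tau)M(-\tau)+M'(\tau)M(-\tau)+M(\tau)M'(-\tau).
\]
Since $Z\neq0$, this is a nonzero polynomial in $1/\tau$. So the even and odd parts of $e^{\tau Z}M$ are nonzero. Let $\alpha$ and $\beta$ be their orders at $\tau=0$. Their Wronskian has order $\alpha+\beta-1$, which must be at most $0$. Thus $\alpha+\beta\leqslant1$ and $U^+_\alpha,U^+_\beta\not\equiv0$.

It remains to show that $V_n\neq\C^2$ implies $U_n^+\equiv0$. Let $(f_1,f_2)\neq0$ annihilate $V_n$. On $W$, this functional of the $n$-th coefficient is a linear combination of the lower coefficients. Applying this relation to $e^{-\kappa\cdot x}F(x,\cdot)$ and rescaling, we get $f_1U_{n,R}+f_2\bar U_{n,R}\to0$ in $L^2(\mathcal A)$. By (\ref{split}) with $U_n^-=0$, this gives $(|f_1|^2+|f_2|^2)\|U_n^+\|^2=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_BA}]
By (ii) with $\tilde\psi=\psi$ and the residue theorem, $\mu(x,0)^2=1$. By Cramer's rule $D\mu(x,0)$ is real analytic on $\R^2$. So it equals $D$ everywhere or $-D$ everywhere, and (iii) gives $\mu(x,0)=1$. Now (i) and uniqueness give $\psi(x,\lambda^*)=\overline{\psi(x,\lambda)}$.

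All $x$-derivatives of $\psi$ are admissible. The function
\[
e^{-\theta}\pz\pb\psi=-s\mu+\lambda\pb\mu-s\lambda^{-1}\pz\mu+\pz\pb\mu
\]
is regular at $\lambda=0$ and equals $q:=\pb\mu_1-s$ at $\infty$. So $e^{-\theta}(\pz\pb-q)\psi$ lies in the kernel of $M(x)$ and vanishes. This is (\ref{schr}). The symmetry of $\psi$ shows that $q$ is real.

With $h=c/8-3\pz\mu_1$, expansion at $\lambda=\infty$ gives
\[
e^{-\theta}(A-\omega)\psi=3\pz\big(\mu_2+\pz\mu_1-\tfrac12\mu_1^2\big)+O(1/\lambda).
\]
Apply (ii) to the pair $\pz\psi,\pz\psi$. The function $e^{-\theta}\pz\psi=\lambda\mu+\pz\mu$ vanishes at $\lambda=0$. So the residue at infinity is zero, which means that $\mu_1^2=2(\mu_2+\pz\mu_1)$. Hence $e^{-\theta}(A-\omega)\psi$ vanishes at $\infty$, and by symmetry at $0$. It lies in the kernel of $M(x)$, so $A\psi=\omega\psi$. Since $\pb h=-3\pz q$, identity (\ref{triple}) applied to $\psi$ gives (\ref{stat}).

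Finally, let $f\in\mathcal R$ and $f_1=\lim_{\lambda\to\infty}\lambda f$. We have $\pz M f=\pi(e^\theta\lambda f)$ and $\pi(e^\theta)=-M(\mu-1)$. Hence
\[
M^{-1}\pz M\,f=(\lambda f-f_1)-f_1(\mu-1).
\]
The trace of this operator is $m\sum_{\nu\in\Lambda}\nu-\mu_1=-\mu_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_asympt}]
Multiplication by $\omega$ acts on $F$ and $G$ as $\pm(\diag(\zeta_0,\bar\zeta_0)+\sigma^2)$, which commutes with $B$ and $B^T$. The map $\psi\mapsto\overline{\psi(\lambda^*)}$ interchanges components and conjugates coefficients, with a change of sign for $G$. By (\ref{B}) it preserves (\ref{cond}). This gives (i). The sum in (ii) equals $\Res(F^T\tilde G+\tilde F^TG)\,d\sigma$, and both terms vanish by (\ref{pair}).

Label the columns of $M$ by $(\nu',l)$ and the rows by $(\nu,i)$. The row $(\nu,i)$ is the coefficient of $\sigma^{2i-1}$ in the component of (\ref{cond}) belonging to $\nu$. Divide this row by $e^{\theta(x,\nu)}$. This does not change $D$, because $\theta$ is odd. Each entry becomes a polynomial in $x$ plus an oscillating term. The latter comes from $b$ and is a polynomial times $e^{\pm2i\xi\cdot x}$, $\xi=\xi(\lambda_0)$.

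The coefficient of $\sigma^n$ in $e^{\theta-\theta(x,\nu)}$ at $\nu$ is $Z_\nu^n/n!$ plus terms of lower degree, where $Z_\nu$ runs through $\pm Z,\pm\bar Z$. Put $n=2i-1-m+l$, and regard terms of negative degree as zero. Since $B=O(\sigma)$, the entries are as follows.
\begin{itemize}
\item For $\nu'\ne\nu$ the entry has degree at most $n-1$.
\item For $\nu'=\nu$ it is $c_{\nu,l}Z_\nu^n/n!$, with a constant $c_{\nu,l}\neq0$, plus a polynomial of degree at most $n-1$, plus an oscillating term of degree at most $n-2$.
\end{itemize}
In each term of the determinant the numbers $n$ add up to $2m(m+1)$. A term containing an entry with $\nu'\neq\nu$ contains at least two of them. So all oscillating terms have degree at most $2m(m+1)-2$; they form $D^1$.

The leading form is a nonzero constant times the product over $\nu$ of the Wronskians of $Z_\nu,Z_\nu^3,\dots,Z_\nu^{2m-1}$. Each Wronskian is a nonzero multiple of $Z_\nu^{m(m+1)/2}$. This gives $C_m|Z|^{2m(m+1)}$.

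The column $\pi(e^\theta)$ obeys the degree bound with $l=0$. By Cramer's rule the coefficient of $(\lambda-\nu)^{-l}$ in $\mu$ is $O(|x|^{-l})$. This proves (iii).
\end{proof}

\appendix
\section{Appendix}

\emph{Derivation of (\ref{triple}).} Let $H=\pz\pb-q$. Using $h_{\bar z}=-3q_z$, we have the operator identities
\begin{align*}
H\pz^3-\pz^3H&=q_{zzz}+3q_{zz}\pz+3q_z\pz^2,\\
H\circ h\pz-\pz\circ hH&=(hq)_z-3q_{zz}\pz-3q_z\pz^2 .
\end{align*}
Adding them and their complex conjugates gives (\ref{triple}).

\medskip\noindent
\emph{Derivation of (\ref{flat}).} Denote the components of $\Psi$ by $\psi,\psi_1,\psi_2,\psi_{\bar1},\psi_{\bar2},\chi$. Put
\[
S=q\psi_2-q_z\psi_1+(q_{zz}+hq)\psi,\qquad S'=q\psi_{\bar2}-q_{\bar z}\psi_{\bar1}+(q_{\bar z\bar z}+\bar hq)\psi .
\]
Then (\ref{joint}) is equivalent to
\begin{align*}
\pz\psi&=\psi_1,&\pb\psi&=\psi_{\bar1},\\
\pz\psi_1&=\psi_2,&\pb\psi_1&=q\psi,\\
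\pz\psi_2&=\chi-h\psi_1,&\pb\psi_2&=q_z\psi+q\psi_1,\\
\pz\psi_{\bar1}&=q\psi,&\pb\psi_{\bar1}&=\psi_{\bar2},\\
\pz\psi_{\bar2}&=q_{\bar z}\psi+q\psi_{\bar1},&\pb\psi_{\bar2}&=\zeta\psi-\chi-\bar h\psi_{\bar1},\\
\pz\chi&=\zeta\psi_1-S',&\pb\chi&=S.
\end{align*}
The coefficients are of class $C^2$. They differ from their values at $q=-s$, $h=c/8$ by $O(\jx^{-1-\delta})$.

The first, second and fourth lines are evidently compatible. For the third and fifth lines compatibility follows from $h_{\bar z}=-3q_z$. For the last line the system gives
\[
\pz S=q\chi+(q_{zz}+hq)_z\psi,\qquad\pb S'=q(\zeta\psi-\chi)+(q_{\bar z\bar z}+\bar hq)_{\bar z}\psi .
\]
So the required identity $\pz S+\pb S'=\zeta q\psi$ is the first equation in (\ref{stat}).

Finally, consider a row of the inverse of a fundamental matrix. Let $\phi$ and $\phi'$ be its entries in the positions of $\chi$ and $\psi_2$. The component $\chi$ occurs only once on the right in the $\pz$-equations, and $\psi_2$ only once on the right in the $\pb$-equations. Hence the adjoint system contains the equations $\pz\phi=-\phi'$ and $\pb\phi'=-q\phi$. Thus $\pz\pb\phi=q\phi$, which is (\ref{schr}).

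\end{document}
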